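\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\pcsp}{PCSP}
\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\Cos}{Cos}
\newcommand{\rel}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Equations over Finite Monoids with Arbitrary Promises:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Larrauri, Mottet, and \v{Z}ivn\'y~[ACM ToCL'26] classified the complexity of solving equations and additional relational constraints over a finite monoid $N$, under the promise of a solution over a finitely generated monoid $M$. We give a short, self-contained proof of their dichotomy. Hardness is obtained by a direct reduction from graph $3$-colouring, without the PCP theorem or any gap theorem. Tractability is obtained from arc consistency and linear congruences. The proof also shows that $M$ need not be finitely generated.
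\end{abstract}

\section{Introduction}

\paragraph*{Solving Equations}
How hard is it to decide whether a system of equations over a fixed finite algebraic structure has a solution? For groups, with constants allowed in the equations, Goldmann and Russell~\cite{GR} proved that the problem is in P in the commutative case and NP-complete in all others. Kl\'ima, Tesson, and Th\'erien~\cite{KTT} extended this to monoids. There the tractable cases are the commutative monoids that are \emph{regular}, that is, unions of their subgroups.

\paragraph*{Generalized Equations}
Larrauri and \v{Z}ivn\'y~\cite{LZ} classified a promise version of the problem, in which systems solvable in one finite monoid $M$ have to be told apart from systems unsolvable in another finite monoid $N$. Larrauri, Mottet, and \v{Z}ivn\'y~\cite{LMZ} then allowed $M$ to be finitely generated. They also allowed constraints $(x_1,\dots,x_r)\in R$, where $R$ is interpreted by an arbitrary fixed relation in each of the two monoids.

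The hardness proof in~\cite{LMZ} has several layers. It starts from a criterion of~\cite{BBKO}, which rests on the hardness of Gap Label Cover, and adapts the accompanying reduction to finitely generated algebras. It then divides the polymorphisms into three classes. Two of these, reflecting failures of commutativity and of regularity, are handled by arguments imported from~\cite{LZ}. The third needs the structure theory of commutative monoids and a sequence of lemmas on refactoring products of cosets. Tractability is derived from the characterization of the BLP+AIP algorithm~\cite{BGWZ}, and also from an algorithm for infinite regular commutative monoids.

\paragraph*{Main Result}
We reprove the dichotomy of~\cite{LMZ}, with the same tractability condition and with no assumption on $M$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every monoid $M$ and every finite monoid $N$, each expanded by an arbitrary relation, the promise problem above is in P or is NP-hard.
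\end{theorem}

Two observations make the proof short. First, a polymorphism $f$ determines a product $S=S_1\cdots S_n$ of commuting \emph{subsets} of a fixed finite monoid, with one factor for each coordinate. We select the coordinate $i$ if multiplying $S$ by the idempotent power of $S_i$ produces an element outside $S$. By the pigeonhole principle, boundedly many coordinates are selected. If none is, then the unary minor of $f$ leads to the tractability condition. This one rule replaces the three classes of~\cite{LMZ} and the refactoring lemmas.

Second, taking a minor can only decrease a certain bounded rank, and when the rank is unchanged the selected coordinates correspond bijectively. This is strong enough to decode a $3$-colouring of a graph by a single extremal choice, so no gap problem is needed.

We use three outside facts: graph $3$-colourability is NP-hard~\cite{GJS}; systems of linear equations over $\mathbb Z$, and hence systems of linear congruences, can be solved in polynomial time~\cite{KB}; and a product of finite discrete spaces is compact (Tychonoff's theorem).

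\paragraph*{Other Related Work}
Several ingredients come from~\cite{LZ,LMZ}: writing a polymorphism as a product of unary maps, discarding coordinates whose type occurs many times, relating cosets to high powers of a set, and regularizing an element by multiplying it by its idempotent power. Our selection rule is in the spirit of the monoidal minions of~\cite{LZ}, with subsets in place of elements.

Jamesson~\cite{Jam} extends the dichotomy to finite algebras in which the promise side has a binary polynomial operation with an identity. That work uses the same hardness criterion as~\cite{LMZ} and quotes its lemma on products of cosets. Merging the graphs of the operations and the extra relation into one product relation, as we do, also appears there.

The instance built in our reduction is that of Barto and Kozik~\cite{BK}. Their combinatorial gap theorem gives PCP-free hardness under much weaker hypotheses than ours, and Proposition~\ref{prop:criterion} is a special case of their result. What we add is that this case suffices and has a very short direct proof. That proof is a potential argument of a familiar kind, similar to rounding by conditioning~\cite{BRS}. Finally, our algorithm has the two-phase shape of the one in~\cite{KTT}, and its rounding step adapts that of~\cite{BGWZ}, with arc consistency in place of linear programming.

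\section{Background}

We mostly keep the notation of~\cite{LMZ}. Maps are applied to tuples entry by entry, and tuples over a monoid are multiplied entry by entry.

\paragraph*{Monoids}
The identity of a monoid is denoted by $e$. Homomorphisms preserve it, and empty products equal it. The subsets of a monoid form a monoid under the product $UV=\{uv\mid u\in U,\ v\in V\}$, and this product is monotone with respect to inclusion. We write $U^{\otimes k}$ for the product of $k$ copies of $U$, and reserve $U^k$ for the Cartesian power.

A commutative monoid is \emph{regular} if each element $a$ lies in a subgroup, whose identity may differ from $e$. The inverse $a^{-1}$ does not depend on the choice of this subgroup. The \emph{coset generated by} a subset $U$ of such a monoid is
\[
\Cos(U)=\bigcup_{k\geq 0}U\,(U^{-1}U)^{\otimes k},\qquad\text{where } U^{-1}=\{u^{-1}\mid u\in U\}.
\]

\paragraph*{Relational Structures}
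Fix $r\geq 1$. A \emph{structure} $\rel A$ is a set $A$ with three relations $R_e(\rel A)\subseteq A$, $R_\otimes(\rel A)\subseteq A^3$, and $R(\rel A)\subseteq A^r$. A homomorphism $\rel A\to\rel B$ is a map preserving all three. A structure $\rel M$ is an \emph{expansion} of the monoid $M$ if its universe is $M$, $R_e(\rel M)=\{e\}$, and $R_\otimes(\rel M)=\{(a,b,ab)\mid a,b\in M\}$. The relation $R(\rel M)$ is arbitrary.

\paragraph*{Promise Constraint Satisfaction Problems}
Suppose that $\rel A\to\rel B$. An input to $\pcsp(\rel A,\rel B)$ is a finite structure $\rel X$, which must be accepted if $\rel X\to\rel A$ and rejected if $\rel X\not\to\rel B$. The elements of $\rel X$ are called \emph{variables}. A \emph{constraint} is a relation symbol $Q$ together with a tuple in $Q(\rel X)$. As usual, $\csp(\rel A)$ means $\pcsp(\rel A,\rel A)$.

\section{Dichotomy and Finite Tractability}

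For finitely generated $M$, the following is~\cite[Theorem~3.1]{LMZ}.

\begin{theorem}\label{thm:main}
Let $\rel M\to\rel N$ be expansions of monoids $M$ and $N$, where $N$ is finite. Consider the condition
\begin{equation}\label{eq:C}\tag{C}
\parbox{0.85\textwidth}{some homomorphism $h\colon\rel M\to\rel N$ has a regular commutative image and satisfies $\Cos(h(R(\rel M)))\subseteq R(\rel N)$.}
\end{equation}
If \eqref{eq:C} holds, then $\pcsp(\rel M,\rel N)$ is solvable in polynomial time. Otherwise it is NP-hard.
\end{theorem}

After two short lemmas in Section~\ref{sec:algebra}, we prove hardness in Section~\ref{sec:hardness} and tractability in Section~\ref{sec:tractability}. As in~\cite{LMZ}, the tractable cases are \emph{finitely tractable} in the following sense.

\begin{corollary}\label{cor:finite}
If \eqref{eq:C} holds, then $\rel M\to\rel C\to\rel N$ for some finite structure $\rel C$ with $\csp(\rel C)$ in P.
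\end{corollary}

From now on, $\rel M$ and $\rel N$ are as in Theorem~\ref{thm:main}.

\section{The Structure of Cosets}\label{sec:algebra}

Let $p\geq 2$ be the number of subsets of $N^{3+r}$, and let $\omega=p!$. In a monoid with at most $p$ elements, two of the powers $x^0,\dots,x^p$ coincide, and hence $x^{2\omega}=x^\omega$. In particular,
\begin{equation}\label{eq:omega}
a^{2\omega}=a^\omega\quad\text{and}\quad U^{\otimes 2\omega}=U^{\otimes\omega}
\qquad\text{for all $a\in N$ and all $U\subseteq N^k$ with $k\leq 3+r$.}
\end{equation}

\begin{lemma}\label{le:coset}
A commutative submonoid $C$ of $N$ is regular if, and only if, $a^{\omega+1}=a$ for all $a\in C$. In that case, $\Cos(U)=\bigcup_{k\geq 0}U^{\otimes(k\omega+1)}$ for every $U\subseteq C^r$.
\end{lemma}

\begin{proof}
If $a^{\omega+1}=a$, then $\{a,\dots,a^\omega\}$ is a group. Conversely, if $a$ lies in a subgroup, then the idempotent $a^\omega$ is the identity of that subgroup, so $a^{\omega+1}=a$ and $a^{-1}=a^{\omega-1}$. For regular $C$ we thus have $U^{-1}U\subseteq U^{\otimes\omega}$, which gives the inclusion from left to right. The other inclusion follows from $u_0u_1\cdots u_{k\omega}=u_0\prod_{i=1}^{k\omega}(u_0^{-1}u_i)$.
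\end{proof}

We now reduce \eqref{eq:C} to a single inclusion. For a structure $\rel A$, let
\[
T(\rel A)=R_\otimes(\rel A)\times R(\rel A)\subseteq A^{3+r}.
\]
Call a homomorphism $g\colon\rel A\to\rel N$ \emph{stable} if $g(T(\rel A))^{\otimes(\omega+1)}\subseteq T(\rel N)$.

\begin{lemma}\label{le:stable}
If there is a stable homomorphism $g\colon\rel M\to\rel N$, then \eqref{eq:C} holds.
\end{lemma}

\begin{proof}
If $R(\rel M)$ is empty, then the constant map with value $e$ witnesses \eqref{eq:C}. Otherwise both factors of $T(\rel M)$ are non-empty, so stability gives
\[
g(R_\otimes(\rel M))^{\otimes(\omega+1)}\subseteq R_\otimes(\rel N)
\quad\text{and}\quad
g(R(\rel M))^{\otimes(\omega+1)}\subseteq R(\rel N).
\]
For $a,b\in g(M)$, the first inclusion puts $(e,b,b)(a,e,a)(e,e,e)^{\omega-1}=(a,b,ba)$ in $R_\otimes(\rel N)$, so $ab=ba$. Hence $h(x)=g(x)^{\omega+1}$ defines a monoid homomorphism with a commutative image. By \eqref{eq:omega} we have $h(x)^{\omega+1}=h(x)$, so this image is regular by Lemma~\ref{le:coset}. Again by \eqref{eq:omega}, for every $k\geq 0$,
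\[
h(R(\rel M))^{\otimes(k\omega+1)}\subseteq g(R(\rel M))^{\otimes(\omega+1)(k\omega+1)}=g(R(\rel M))^{\otimes(\omega+1)}\subseteq R(\rel N).
\]
The case $k=0$ shows that $h$ preserves $R$, and Lemma~\ref{le:coset} gives $\Cos(h(R(\rel M)))\subseteq R(\rel N)$.
\end{proof}

\section{Hardness}\label{sec:hardness}

We first reduce $3$-colouring to any finite template that satisfies a condition \eqref{eq:star}. We then replace $\rel M$ by a finite substructure, and finally verify \eqref{eq:star} for it.

\paragraph*{Polymorphisms}
For a finite set $D$, the power $\rel A^D$ has universe $A^D$. A tuple $(x_1,\dots,x_k)$ lies in $Q(\rel A^D)$ if $(x_1(i),\dots,x_k(i))\in Q(\rel A)$ for every $i\in D$. We allow $D=\emptyset$, in which case $\rel A^D$ is a single point satisfying all relations. A \emph{polymorphism} of $(\rel A,\rel N)$ is a homomorphism $f\colon\rel A^D\to\rel N$. Its \emph{minor} along a map $\sigma\colon D\to E$ is the polymorphism $f^\sigma\colon\rel A^E\to\rel N$ given by $f^\sigma(x)=f(x\circ\sigma)$.

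\paragraph*{A Reduction from 3-Colouring}
This step uses nothing about monoids.

\begin{proposition}\label{prop:criterion}
Let $\rel A\to\rel N$ with $\rel A$ finite, and let $K$ be a positive integer. Suppose that each polymorphism $f\colon\rel A^D\to\rel N$ is assigned a non-empty set $I(f)\subseteq D$ and a rank $\rho(f)\in\{0,\dots,K\}$ such that, for every minor $g=f^\sigma$,
\begin{equation}\label{eq:star}\tag{$\star$}
\rho(g)\leq\rho(f),\text{ and if $\rho(g)=\rho(f)$ then $\sigma$ maps $I(f)$ bijectively onto $I(g)$.}
\end{equation}
Then $\pcsp(\rel A,\rel N)$ is NP-hard.
\end{proposition}

\begin{proof}
Let $G$ be a graph. For each set $Y$ of at most $3K+2$ vertices, let $D_Y$ be the set of proper $3$-colourings of the subgraph induced on $Y$. For two such sets $Y\subseteq Z$, let $\sigma_{ZY}\colon D_Z\to D_Y$ be the restriction map. Form the disjoint union of the structures $\rel A^{D_Y}$, and for all $Y\subseteq Z$ identify each $x\in A^{D_Y}$ with $x\circ\sigma_{ZY}\in A^{D_Z}$. There are polynomially many pieces, each of bounded size, so the resulting instance $\rel X$ can be built in polynomial time.

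If $c$ is a proper $3$-colouring of $G$, then sending $x\in A^{D_Y}$ to $x(c|_Y)$ respects the identifications and gives a homomorphism $\rel X\to\rel A$.

Conversely, a homomorphism $\rel X\to\rel N$ gives polymorphisms $f_Y\colon\rel A^{D_Y}\to\rel N$ with $f_Y=f_Z^{\sigma_{ZY}}$ whenever $Y\subseteq Z$. Among the sets of at most $3K+2$ vertices, choose $W$ to maximize
\[
3\rho(f_W)-|W|.
\]
Comparison with the empty set shows that this maximum is non-negative, so $|W|\leq 3K$. Call $Y$ \emph{near} if it is obtained by adding at most two vertices to $W$. For near $Y$, the polymorphism $f_Y$ is defined, and $3\rho(f_Y)\leq 3\rho(f_W)+2$ by the choice of $W$. Ranks are integers and $\rho(f_Y)\geq\rho(f_W)$ by \eqref{eq:star}, so $\rho(f_Y)=\rho(f_W)$. By \eqref{eq:star} again, restriction is a bijection $I(f_Z)\to I(f_Y)$ for all near sets $Y\subseteq Z$.

Fix $c_W\in I(f_W)$, and for near $Y$ let $c_Y$ be its unique extension in $I(f_Y)$. Uniqueness gives $c_Z|_Y=c_Y$ for near sets $Y\subseteq Z$. Give each vertex $v$ the colour $c_{W\cup\{v\}}(v)$. On an edge $\{u,v\}$, this assignment agrees with the proper colouring $c_{W\cup\{u,v\}}$. Hence $G$ is $3$-colourable.
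\end{proof}

\paragraph*{Passing to a Finite Substructure}
The substructure that we use need not be closed under multiplication. It only has to contain the identity.

\begin{lemma}\label{le:compact}
If \eqref{eq:C} fails, then $\rel M$ has a finite induced substructure $\rel A$ with $e\in A$ that admits no stable homomorphism to $\rel N$.
\end{lemma}

\begin{proof}
For finite $A\subseteq M$ containing $e$, let $F_A\subseteq N^M$ be the set of maps that restrict to a stable homomorphism on the substructure induced on $A$. These sets are closed in the compact space $N^M$, and $F_{A\cup B}\subseteq F_A\cap F_B$. If none of them is empty, then some map $g$ lies in all of them. Any failure to be a stable homomorphism is witnessed by finitely many elements, so $g$ is a stable homomorphism $\rel M\to\rel N$. Then \eqref{eq:C} holds by Lemma~\ref{le:stable}.
\end{proof}

\paragraph*{Polymorphisms as Products of Sets}
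Let $\rel A$ be a finite induced substructure of $\rel M$ containing $e$, and let $f\colon\rel A^D\to\rel N$ be a polymorphism. For $i\in D$ and $a\in A$, let $f_i(a)$ be the value of $f$ on the tuple with $a$ in position $i$ and $e$ elsewhere.

Since $f$ preserves $R_e$, it sends $(e,\dots,e)$ to $e$. Suppose that $x,y\in A^D$ are such that in each position at least one of them equals $e$. Then $xy=yx$ lies in $A^D$, so $f(x)f(y)=f(xy)=f(y)f(x)$. It follows that $f_i(a)$ commutes with $f_j(b)$ whenever $i\neq j$, and that
\begin{equation}\label{eq:product}
f(x)=\prod_{i\in D}f_i(x(i))\qquad\text{for all }x\in A^D.
\end{equation}
Define the following subsets of $N^{3+r}$:
\[
S(f)=f(T(\rel A^D))\subseteq T(\rel N),\qquad S_i(f)=f_i(T(\rel A))\quad(i\in D).
\]
The sets $S_i(f)$ commute with one another. An element of $T(\rel A^D)$ is an independent choice of an element of $T(\rel A)$ for each $i\in D$, so \eqref{eq:product} gives $S(f)=\prod_{i\in D}S_i(f)$. We select the coordinates
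\[
I(f)=\bigl\{\,i\in D \;\big|\; S(f)\,S_i(f)^{\otimes\omega}\not\subseteq S(f)\,\bigr\}.
\]

\begin{lemma}\label{le:select}
Let $f\colon\rel A^D\to\rel N$ be a polymorphism, and let $g=f^\sigma$ with $\sigma\colon D\to E$. Then
\begin{itemize}
\item[(a)] $|I(f)|<\omega p$;
\item[(b)] $S(g)\subseteq S(f)$;
\item[(c)] $S(f)\,S_j(g)^{\otimes\omega}\subseteq S(f)$ for every $j\in E\setminus\sigma(I(f))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that a set $U$ equals $S_i(f)$ for at least $\omega$ indices $i$. Then $S(f)=V\,U^{\otimes\omega}$ for some set $V$, so $S(f)\,U^{\otimes\omega}=S(f)$ by \eqref{eq:omega}, and none of these indices is in $I(f)$. Thus each of the $p$ possible sets $U$ accounts for fewer than $\omega$ elements of $I(f)$.

(b) The map $x\mapsto x\circ\sigma$ sends $T(\rel A^E)$ into $T(\rel A^D)$.

(c) By \eqref{eq:product} we have $g_j(a)=\prod_{i\in\sigma^{-1}(j)}f_i(a)$, so $S_j(g)\subseteq\prod_{i\in\sigma^{-1}(j)}S_i(f)$. As these factors commute,
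\[
S(f)\,S_j(g)^{\otimes\omega}\subseteq S(f)\prod_{i\in\sigma^{-1}(j)}S_i(f)^{\otimes\omega}\subseteq S(f).
\]
The last inclusion holds because no $i\in\sigma^{-1}(j)$ is in $I(f)$, so $S(f)$ absorbs the factors one at a time.
\end{proof}

We can now prove the hardness part of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:hard}
If \eqref{eq:C} fails, then $\pcsp(\rel M,\rel N)$ is NP-hard.
\end{proposition}

\begin{proof}
Take $\rel A$ from Lemma~\ref{le:compact}. Since $\rel A\to\rel M$, it suffices to prove that $\pcsp(\rel A,\rel N)$ is NP-hard. We apply Proposition~\ref{prop:criterion} with the sets $I(f)$ and the rank
\[
\rho(f)=\omega p\,|S(f)|+|I(f)|.
\]
Items (a)--(c) below are those of Lemma~\ref{le:select}. By (a), the rank is at most $K=\omega p\,(|N|^{3+r}+1)$.

Suppose that $I(f)$ is empty. Let $g\colon\rel A\to\rel N$ be the minor of $f$ along the map $D\to\{1\}$, so that $S(g)=S_1(g)=g(T(\rel A))$. By (b) and (c),
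\[
g(T(\rel A))^{\otimes(\omega+1)}\subseteq S(f)\,S_1(g)^{\otimes\omega}\subseteq S(f)\subseteq T(\rel N).
\]
Then $g$ is stable, contrary to the choice of $\rel A$. Hence $I(f)$ is never empty.

To verify \eqref{eq:star}, let $g=f^\sigma$ be any minor. If $S(g)\neq S(f)$, then $\rho(g)<\rho(f)$ by (a) and (b). If $S(g)=S(f)$, then (c) says that $I(g)\subseteq\sigma(I(f))$. In this case $|I(g)|\leq|\sigma(I(f))|\leq|I(f)|$, so $\rho(g)\leq\rho(f)$, and equality forces $\sigma$ to map $I(f)$ bijectively onto $I(g)$.
\end{proof}

\section{Tractability}\label{sec:tractability}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:easy}
If \eqref{eq:C} holds, then $\pcsp(\rel M,\rel N)$ is solvable in polynomial time.
\end{proposition}

\begin{proof}
Let $h$ witness \eqref{eq:C}, and let $C=h(M)$. For each relation symbol $Q$ and each $k\geq 0$,
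\begin{equation}\label{eq:closure}
h(Q(\rel M))^{\otimes(k\omega+1)}\subseteq Q(\rel N).
\end{equation}
This is trivial for $R_e$, follows from the commutativity of $C$ for $R_\otimes$, and follows from \eqref{eq:C} and Lemma~\ref{le:coset} for $R$.

Given an instance $\rel X$, we first enforce arc consistency. Each variable $x$ starts with the list $L_x=C$, and each constraint $\kappa=(Q,(x_1,\dots,x_m))$ starts with the list $L_\kappa=h(Q(\rel M))$. We repeatedly delete a tuple $t$ from $L_\kappa$ if $t_i\notin L_{x_i}$ for some $i$, and delete a value $a$ from $L_{x_i}$ if no $t\in L_\kappa$ has $t_i=a$. This stops after polynomially many steps, and then
\begin{equation}\label{eq:ac}
L_{x_i}=\{t_i\mid t\in L_\kappa\}\qquad\text{for every constraint $\kappa$ and every position $i$ in it.}
\end{equation}
Next, take integer unknowns $w_{x,a}$ for $a\in L_x$ and $w_{\kappa,t}$ for $t\in L_\kappa$. For each constraint $\kappa$ as above, impose the following congruences modulo $\omega$:
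\[
\sum_{t\in L_\kappa}w_{\kappa,t}\equiv 1,
\qquad
\sum_{t\in L_\kappa,\ t_i=a}w_{\kappa,t}\equiv w_{x_i,a}
\quad(1\leq i\leq m,\ a\in L_{x_i}).
\]
We accept if this system has a solution, and reject otherwise.

Suppose that $s\colon\rel X\to\rel M$ is a homomorphism. The values and tuples used by $h\circ s$ are never deleted. Giving them weight $1$, and all others weight $0$, solves the system, so we accept.

Conversely, suppose that the system has a solution. Choose one with all values in $\{1,\dots,\omega\}$, and set
\[
s(x)=\prod_{a\in L_x}a^{w_{x,a}}.
\]
For a constraint $\kappa$ as above, the tuple $u=\prod_{t\in L_\kappa}t^{w_{\kappa,t}}$ lies in $Q(\rel N)$ by \eqref{eq:closure} and the first congruence. By \eqref{eq:ac}, its $i$-th entry is $\prod_{a\in L_{x_i}}a^{n_a}$, where each exponent $n_a=\sum_{t\in L_\kappa,\,t_i=a}w_{\kappa,t}$ is positive. Since $n_a\equiv w_{x_i,a}\pmod\omega$, and $a^{\omega+1}=a$ by Lemma~\ref{le:coset}, we have $a^{n_a}=a^{w_{x_i,a}}$. Thus $u=(s(x_1),\dots,s(x_m))$, and $s$ is a homomorphism $\rel X\to\rel N$.
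\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $h$ witness \eqref{eq:C}, and let $\rel C$ be the expansion of $h(M)$ by $R(\rel C)=\Cos(h(R(\rel M)))$. Then $\rel M\to\rel C\to\rel N$. Lemma~\ref{le:coset} gives $\Cos(R(\rel C))=R(\rel C)$, so the identity map witnesses \eqref{eq:C} for the pair $(\rel C,\rel C)$, and Proposition~\ref{prop:easy} applies to that pair.
\end{proof}

\end{document}
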